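\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode,bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sumtwo}{\operatorname*{\sum\sum}}
\newcommand{\nn}[1]{\lVert #1\rVert_2}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title[Kloosterman fractions without spectral theory]{Bilinear forms with Kloosterman fractions\\ without spectral theory}
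\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Dong, Robles and Zeindler for the trilinear forms $\sum\nu_a\alpha_m\beta_n\,\e(a\overline m/n)$ with arbitrary coefficients, where $m,n\ll X$ and $a\ll X^{1/10}$. The two known proofs rest on the Kuznetsov formula, the spectral large sieve and estimates for the exceptional spectrum. The proof given here uses Weil's bound, the unfolding of a Poincar\'e series, and elementary counting. For each single numerator $a\le X^{5/6}$ it gives the exponent $11/12$, which Pascadi obtained by spectral methods, and the trilinear estimate follows by summing trivially over $a$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

\subsection{Previous results in the literature}
Given complex sequences $\alpha$, $\beta$, $\nu$ with supports in $m\sim M$, $n\sim N$, $a\sim A$, consider the bilinear and trilinear forms with Kloosterman fractions
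\[
	\Bcal_a(M,N):=\sumtwo_{\substack{m\sim M,\ n\sim N\\(m,n)=1}}\alpha_m\beta_n\,\e\Big(\frac{a\overline m}{n}\Big),
	\qquad
	\Bcal(A,M,N):=\sum_{a\sim A}\nu_a\,\Bcal_a(M,N).
\]
Trivially $\Bcal_a(M,N)\ll\nn\alpha\nn\beta(MN)^{1/2}$. This is hardest to improve when $M$ and $N$ are both close to $X=\max(M,N)$.

In that range, and for fixed $a$, Duke, Friedlander and Iwaniec \cite{DFI} replaced $(MN)^{1/2}$ by $X^{47/48+\eps}$, and Bettin and Chandee \cite{BC} by $X^{19/20+\eps}$. Both arguments begin with an amplifier and end with Weil's bound for an incomplete Kloosterman sum.

Two recent and independent papers go further by means of the spectral theory of automorphic forms. Dong, Robles and Zeindler \cite{DRZ} reach $X^{15/16+\eps}$. They use the estimates of Deshouillers and Iwaniec \cite{DI}, as formulated in \cite{P1}, and the eigenvalue bound of Kim and Sarnak \cite{K}. Pascadi \cite[Theorem~1.1]{P2} reaches $X^{11/12+\eps}$, uniformly for $0<|a|\ll X^{4/3}$, using the Kuznetsov formula, a density theorem, and large sieve inequalities for the regular and exceptional spectra. He also obtains a larger saving from the average over $a$. Both papers contain applications to the zeta-function, to determinant equations and to convolutions in arithmetic progressions.

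\subsection{New results}
We give a new proof of the main theorem of Dong, Robles and Zeindler.

\begin{theorem}[{\cite[Theorem~1.1]{DRZ}}]
\label{thm:main}
If $M,N\ge2$, $X=\max(M,N)$ and $1/2\le A\le X^{1/10}$, then for all $\alpha,\beta,\nu$ as above and all $\eps>0$,
\[
	|\Bcal(A,M,N)|\ll_\eps\nn\alpha\nn\beta\nn\nu\,X^{15/16+\eps}A^{3/8}.
\]
\end{theorem}

It is a consequence of the following bound for a single numerator.

\begin{theorem}
\label{thm:bilinear}
If $1\le M,N\le X$ and $a$ is an integer with $1\le a\le X^{5/6}$, then for all $\alpha,\beta$ as above and all $\eps>0$,
\[
	|\Bcal_a(M,N)|\ll_\eps\nn\alpha\nn\beta\,X^{11/12+\eps}.
\]
\end{theorem}

The statement of Theorem~\ref{thm:bilinear} is contained in \cite[Theorem~1.1]{P2}. What is new is the proof, whose only deep input is Weil's bound. No result of \cite{DFI,BC,DRZ,P2} is used in it.

\subsection{Ideas of the proof}
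Let $X=L^6$. We amplify with the primes $p\sim L$ and pass to the complementary divisor $d=(p_2n_2-p_1n_1)/m$, as in \cite{DFI}. We then remove $\beta$ by the Cauchy--Schwarz inequality with $p_1,p_2,d$ inside the square, as in \cite{BC}. As in \cite{P2}, we use no characters and arrange that $|d|<L$; here both come from van der Corput's inequality. What remains is to show that about $L^3$ explicit functions $E_j(n_1,n_2)$, indexed by $j=(p_1,p_2,d)$, are almost orthogonal.

At this point all four earlier papers complete the sum over one of $n_1,n_2$. Instead, we observe that $E_j(v)$ is, up to a small error, a phase that depends only on the vector $v=(n_1,n_2)$, a lattice $\Lambda_j$ and a point $z$ of the upper half-plane. The correlation of $E_j$ and $E_{j'}$ then becomes the integral of an incomplete Poincar\'e series $P$ over a thin rectangle of hyperbolic area $3L^4$. For a typical pair $j,j'$, the series has about $L^6$ terms and is invariant under a group $\Gamma$ of index about $L^6$. Unfolding and Weil's bound give square-root cancellation in the mean, so the norm of $P$ in $L^2(\Gamma\backslash\HH)$ is $O(L^{6+\eps})$. A count of matrices shows that the rectangle hardly overlaps itself modulo $\Gamma$. By the Cauchy--Schwarz inequality the integral is $O(L^{8+\eps})$, against the trivial bound $L^{10}$, and this is the saving required.

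The two tools in the last step have a long history. The norm of a Poincar\'e series was estimated through Weil's bound by Selberg \cite{S}, and such estimates are combined with the Cauchy--Schwarz inequality, inside a spectral decomposition, in \cite{DFI2}. The count of matrices is of the kind used by Sarnak and Xue \cite{SX}, and essentially the same count appears in the work of Grimmelt and Merikoski \cite[Section~1.2]{GM}. In our proof these tools take the places held in \cite{P2} by the density theorem and by the large sieve inequalities.

The description by lattices also removes most of the arithmetic bookkeeping, because the coprimality conditions in $E_j$ say exactly that $v$ is primitive in $\Lambda_j$. We never extract the greatest common divisor of $n_1$ and $n_2$, so no reduction to squarefree or pairwise unitary supports is needed. Amplifier primes that coincide or divide $n_1n_2$ require no separate treatment, and there are no smooth weights.

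\subsection{Organization of the paper}
Section~\ref{sec:prelim} proves the lemmas on complete sums and Poincar\'e series. Section~\ref{sec:argument} reduces Theorems~\ref{thm:main} and~\ref{thm:bilinear} to a bound for a correlation sum, which is established in Section~\ref{sec:correlation}. Section~\ref{sec:conclusion} comments on the limits of the argument.

\subsection{Notation}
We write $\e(t)=e^{2\pi it}$, and $m\sim M$ means $M<m\le2M$. A bar over an integer in a numerator denotes its inverse modulo the denominator. The functions $\tau$ and $\sigma$ are the number and the sum of the divisors. For $n\ge1$ and $h\ne0$ we denote by $n_{[h]}$ the largest divisor of $n$ that is coprime to $h$. Implied constants depend at most on $\eps$, whose value may change from line to line.

Points of the upper half-plane $\HH$ are written $z=x+iy$, and $d\mu=y^{-2}\,dx\,dy$. Vectors in $\R^2$ are rows, on which matrices act from the right. We put
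\[
	v(z):=v_1z+v_2,\qquad \|v\|_z^2:=\frac{|v(z)|^2}{y},\qquad \det(w,v):=w_1v_2-w_2v_1 .
\]

We use the divisor bound, Chebyshev's bound $\#\{p\sim L\}\gg L/\log L$, and the following standard facts. A lattice in $\R^2$ has $\sigma(n)\ll n^{1+\eps}$ sublattices of index $n$. If $\Gamma\ni-I$ has finite index in $\SL_2(\Z)$, then its orbits on the primitive vectors of $\Z^2$ correspond to its cusps, and the widths of the cusps add up to $[\SL_2(\Z):\Gamma]=\frac3\pi\mu(\Gamma\backslash\HH)$.

\section{Preliminary lemmas}
\label{sec:prelim}

\subsection{A complete exponential sum}
We need Weil's bound \cite{W} in the following form, see \cite[Corollary~11.12]{IK}:
\begin{equation}
	\bigg|\sum_{\substack{t\bmod c\\(t,c)=1}}\e\Big(\frac{u(t+\overline t)}{c}\Big)\bigg|\le\tau(c)\,c^{1/2}
	\qquad\text{if }(u,c)=1.
	\label{eq:weil}
\end{equation}
At the primes where it does not apply we shall estimate trivially. The first lemma shows that this costs little on average.

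\begin{lemma}
\label{lem:coprime}
For $T\ge1$ and any integer $h\ne0$ we have $\sum_{n\le T}1/n_{[h]}\ll(T|h|)^\eps$.
\end{lemma}

\begin{proof}
The quotient $n/n_{[h]}$ is at most $T$ and is composed of primes dividing $h$. It therefore takes at most $T^\eps\prod_{p\mid h}(1-p^{-\eps})^{-1}\ll(T|h|)^\eps$ values, and each value contributes at most $1+\log T$.
\end{proof}

\begin{lemma}
\label{lem:complete}
Let $f,f'\ge1$ and $b,b',s,s'$ be integers with $\Delta:=bf'-b'f\ne0$, and put $q:=(ff')_{[\Delta]}$. For $c\ge1$ let
\[
	\kappa_c(t):=\e\bigg(\frac{b\,\overline{(t-cs)}}{cf}-\frac{b'\,\overline{(t-cs')}}{cf'}+\frac{\Delta t}{cff'}\bigg)
\]
if $(t-cs,cf)=(t-cs',cf')=1$, and let $\kappa_c(t):=0$ otherwise. Let $K_c$ be the mean of $\kappa_c(t)$ over $t\bmod cff'$. Then for $T\ge1$,
\[
	\sum_{c\le T}|K_c|\ll(Tff'|\Delta|)^\eps\,(T/q)^{1/2}.
\]
\end{lemma}

\begin{proof}
Over the common denominator $cff'$, the phase has the numerator
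\[
	bf'\,\overline{(t-cs)}-b'f\,\overline{(t-cs')}+\Delta t .
\]
By the Chinese remainder theorem, $K_c$ is a product of means over $t\bmod\ell^i$, one for each prime power $\ell^i\parallel cff'$, and each has modulus at most $1$.

Suppose that $\ell\nmid\Delta$. Then $\ell$ does not divide both $f$ and $f'$, and by symmetry we may assume that $\ell\nmid f'$. Thus $\ell^i\mid cf$, and the coprimality conditions at $\ell$ reduce to $\ell\nmid t-cs$. The two inverses agree modulo $c$, so the numerator is congruent to $\Delta\big(\overline{(t-cs)}+t\big)$ modulo $\ell^i$. After the shift $t\mapsto t+cs$, the bound \eqref{eq:weil} shows that the factor at $\ell$ has modulus at most $\tau(\ell^i)\ell^{-i/2}$.

Hence $|K_c|\le\tau(cff')(q\,c_{[\Delta]})^{-1/2}$. The claim follows from the Cauchy--Schwarz inequality and Lemma~\ref{lem:coprime}.
\end{proof}

\subsection{The mean square of a Poincar\'e series}
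Let $\Lambda\subset\R^2$ be a lattice and let $b\in\Z$. A primitive vector $v\in\Lambda$ belongs to a basis $w,v$ of $\Lambda$ with $\det(w,v)>0$, and $w$ is unique modulo $\Z v$. We may therefore define
\[
	\phi_{\Lambda,b}(v,z):=\e\Big(b\Re\frac{w(z)}{v(z)}\Big)\qquad(z\in\HH).
\]
If $v$ is not a primitive vector of $\Lambda$, we put $\phi_{\Lambda,b}(v,z):=0$. This function is even in $v$. For a real matrix $g$ of positive determinant we have $v(gz)=(vg)(z)/(g_{21}z+g_{22})$, whence
\begin{equation}
	\phi_{\Lambda,b}(v,gz)=\phi_{\Lambda g,b}(vg,z),
	\qquad
	\|v\|_{gz}^2=\frac{\|vg\|_z^2}{\det g}.
	\label{eq:equivariance}
\end{equation}
The connection with Kloosterman fractions comes from the identities
\begin{equation}
	\frac{w(z)}{v(z)}=\frac{w_1}{v_1}-\frac{\det(w,v)}{v_1\,v(z)}\quad(v_1\ne0),
	\qquad
	\frac{w(z)}{v(z)}=\frac{w_2}{v_2}+\frac{z\det(w,v)}{v_2\,v(z)}\quad(v_2\ne0).
	\label{eq:identities}
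\end{equation}

\begin{lemma}
\label{lem:meansquare}
Let $\Lambda_0$ be a lattice of covolume $k$, contained in lattices $\Lambda$ and $\Lambda'$ with indices $f$ and $f'$. Let $\Gamma\ni-I$ be a subgroup of finite index in $\SL_2(\Z)$ that preserves all three lattices. Let $b,b'$ be integers with $\Delta:=bf'-b'f\ne0$, put $q:=(ff')_{[\Delta]}$, and let $Y\ge k$. Then
\[
	P(z):=\sum_{\substack{v\in\Lambda_0\\ \|v\|_z^2\le Y}}\phi_{\Lambda,b}(v,z)\,\overline{\phi_{\Lambda',b'}(v,z)}
\]
is $\Gamma$-invariant, and with $C:=Y/k$ and $Z:=Cff'|\Delta|$ we have
\[
	\int_{\Gamma\backslash\HH}|P|^2\,d\mu\ll Z^\eps\,\mu(\Gamma\backslash\HH)\,C\,\big(1+(C/q)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
The invariance follows from \eqref{eq:equivariance}. Write $\Lambda_0=\Z^2g$ with $\det g=k$. By \eqref{eq:equivariance}, $P(g^{-1}z)$ is the series attached to $\Z^2$, $\Lambda g^{-1}$, $\Lambda'g^{-1}$, with $C$ in place of $Y$. The group $g\Gamma g^{-1}$ lies in $\SL_2(\Z)$ and has the same covolume as $\Gamma$. So we may assume that $\Lambda_0=\Z^2$ and $Y=C$.

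Write $\Phi(v,z)$ for the summand of $P$. It vanishes unless $v$ is primitive in both $\Lambda$ and $\Lambda'$, and such a vector is primitive in $\Z^2$. The number of primitive $v\in\Z^2$ with $\|v\|_z^2\le C$ is invariant under $\SL_2(\Z)$ and bounded on the standard fundamental domain. Hence we may unfold the factor $\overline P$ in $|P|^2$, and obtain
\[
	\int_{\Gamma\backslash\HH}|P|^2\,d\mu
	=2\sum_v\int_{\Gamma_v\backslash\{z\,:\,\|v\|_z^2\le C\}}P(z)\,\overline{\Phi(v,z)}\,d\mu ,
\]
where $v$ runs over representatives of the $\Gamma$-orbits of contributing vectors and $\Gamma_v$ is the stabilizer of $v$. The widths $\omega_v$ of the corresponding cusps have sum $O(\mu(\Gamma\backslash\HH))$. It thus suffices to bound each integral by $O(\omega_vZ^\eps(C+C^{3/2}q^{-1/2}))$.

Fix $v$. After a change of basis in $\SL_2(\Z)$ we have $v=(0,1)$, and the domain of integration is $0\le x<\omega_v$, $y\ge1/C$. Since $v$ is primitive in $\Lambda$, this lattice has a basis $(1,s)/f$, $(0,1)$ with $s\in\Z$. Likewise $\Lambda'$ has a basis $(1,s')/f'$, $(0,1)$. Therefore $\Phi(v,z)$ equals $\e(\rho x)$ times a constant of modulus $1$, where $\rho:=\Delta/(ff')$. The integral is thus bounded by
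\begin{equation}
	\omega_v\int_{1/C}^\infty|P_\rho(y)|\,\frac{dy}{y^2},
	\label{eq:unfolded}
\end{equation}
where $P_\rho(y)$ is the mean value of the periodic function $x\mapsto P(x+iy)\e(-\rho x)$.

The vectors $\pm(0,1)$ contribute $O(1)$ to $P_\rho(y)$. The remaining vectors are $\pm(c,t)$ with $c\ge1$ and $t\in\Z$. In the basis of $\Lambda$ chosen above, $(c,t)$ has the coordinates $(cf,\,t-cs)$. So it is primitive in $\Lambda$ exactly when $(t-cs,cf)=1$, and then the first identity in \eqref{eq:identities} gives
\[
	\phi_{\Lambda,b}((c,t),z)=\e\bigg(\frac{b\,\overline{(t-cs)}}{cf}-\frac bf\Re\frac1{c(cz+t)}\bigg).
\]
The same holds for $\Lambda'$. The term of $P(z)\e(-\rho x)$ indexed by $(c,t)$ is therefore $\kappa_c(t)\Psi_c(x+t/c)$, with $\kappa_c$ as in Lemma~\ref{lem:complete} and
\[
	\Psi_c(u):=\ind_{c^2(u^2+y^2)\le Cy}\ \e\Big(-\rho u-\rho\Re\frac1{c^2(u+iy)}\Big).
\]
Splitting $t$ into classes modulo $cff'$, we find that the sum of these terms over $t$ has the mean value
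\[
	\frac1{ff'}\int_0^{ff'}\sum_{t\in\Z}\kappa_c(t)\Psi_c\Big(x+\frac tc\Big)\,dx=cK_c\int_\R\Psi_c(u)\,du .
\]
The last integral has modulus at most $2(Cy)^{1/2}/c$, and it vanishes unless $c\le(C/y)^{1/2}$. For $y\ge1/C$, Lemma~\ref{lem:complete} now gives
\[
	P_\rho(y)\ll1+(Cy)^{1/2}\sum_{c\le(C/y)^{1/2}}|K_c|\ll1+Z^\eps C^{3/4}y^{1/4}q^{-1/2}.
\]
Inserting this in \eqref{eq:unfolded} gives the required bound.
\end{proof}

\subsection{Integrals over a thin rectangle}
For $L\ge2$ put
\[
	\Dcal:=\{z\in\HH:\ |x|\le3,\ L^{-4}\le y\le2L^{-4}\},\qquad\text{so that}\quad\mu(\Dcal)=3L^4.
\]

\begin{lemma}
\label{lem:rectangle}
Let $q_1,q_2\ge L^2$ be integers, and let $\Gamma\ni-I$ be a subgroup of $\SL_2(\Z)$ whose elements satisfy $q_1\mid\gamma_{12}$ and $q_2\mid\gamma_{21}$. Then for every measurable $\Gamma$-invariant function $P$ on $\HH$,
\[
	\int_\Dcal|P|\,d\mu\ll L^{2+\eps}\Big(\int_{\Gamma\backslash\HH}|P|^2\,d\mu\Big)^{1/2}.
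\]
\end{lemma}

\begin{proof}
Let $W(z):=\frac12\#\{\gamma\in\Gamma:\gamma z\in\Dcal\}$. Unfolding gives
\[
	\int_\Dcal|P|\,d\mu=\int_{\Gamma\backslash\HH}|P|\,W\,d\mu,
	\qquad
	\int_{\Gamma\backslash\HH}W^2\,d\mu=\frac12\sum_{\gamma\in\Gamma}\mu(\Dcal\cap\gamma^{-1}\Dcal).
\]
By the Cauchy--Schwarz inequality it suffices to show that the last sum is $O(L^{4+\eps})$.

If $z$ and $\gamma z$ lie in $\Dcal$, then $|\gamma_{21}z+\gamma_{22}|^2=y/\Im\gamma z\le2$ and $|\gamma z|\ll1$. So each row $v$ of $\gamma$ satisfies $|v(z)|\ll1$. This gives $|v_1|\ll L^4$ and $|v_2|\ll1+|v_1|$, and it confines $x$ to an interval of length $O(1/(1+|v_1|))$. Writing $|\gamma|$ for the largest modulus of an entry, we conclude that only matrices with $|\gamma|\ll L^4$ contribute, and that
\[
	\mu(\Dcal\cap\gamma^{-1}\Dcal)\ll L^4/|\gamma|.
\]

Now let $1\le T\ll L^4$. For $\gamma\in\Gamma$ with $|\gamma|\le T$ there are $O((1+T/L^2)^2)=O(T)$ choices of $\gamma_{12},\gamma_{21}$. Each leaves $O(T^\eps)$ choices of the diagonal entries, since $\gamma_{11}\gamma_{22}=1+\gamma_{12}\gamma_{21}\ne0$. So every dyadic range of $|\gamma|$ contributes $O(L^{4+\eps})$.
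\end{proof}

\section{The argument for the trilinear estimate}
\label{sec:argument}
Let $L\ge2$ and $a\ge1$ be integers. Let $\Pcal$ be the set of primes $p\sim L$ with $p\nmid a$, and let
\[
	\Jcal:=\{(p_1,p_2,d):\ p_1,p_2\in\Pcal,\ p_1\ne p_2,\ 1\le d<L\},\qquad\text{so that}\quad|\Jcal|\le L^3.
\]
For $j=(p_1,p_2,d)\in\Jcal$ and positive integers $n_1,n_2$, put
\begin{equation}
	E_j(n_1,n_2):=\e\Big(\frac{a\overline m}{n_1}-\frac{a\overline m}{n_2}\Big),
	\qquad m:=\frac{p_2n_2-p_1n_1}{d},
	\label{eq:def_E}
\end{equation}
if $m$ is an integer coprime to $p_1n_1$, and hence also to $p_2n_2$. Otherwise put $E_j(n_1,n_2):=0$. Our one auxiliary theorem expresses the almost orthogonality of these functions.

\begin{theorem}
\label{thm:Q}
Suppose that $a\le N\le L^6$. For each $j\in\Jcal$ let $I_j\subset\R$ be an interval and let $|\lambda_j|\le1$. Then
\[
	\Qcal:=\sumtwo_{n_1,n_2\sim N}\bigg|\sum_{j\in\Jcal}\lambda_j\,\ind_{I_j}\Big(-\frac{n_2}{n_1}\Big)E_j(n_1,n_2)\bigg|^2\ll L^{14+\eps}.
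\]
\end{theorem}

\subsection{Theorem~\ref{thm:bilinear} implies Theorem~\ref{thm:main}}
There are at most $2A$ integers $a\sim A$, and each satisfies $a\le2X^{1/10}\le(4X)^{5/6}$. Theorem~\ref{thm:bilinear}, with $4X$ in place of $X$, and the Cauchy--Schwarz inequality give
\begin{equation}
	|\Bcal(A,M,N)|\ll\nn\alpha\nn\beta\nn\nu\,X^{11/12+\eps}A^{1/2}.
	\label{eq:trilinear}
\end{equation}
This is enough, because $A^{1/2}\le A^{3/8}X^{1/80}$ and $\frac{11}{12}+\frac1{80}<\frac{15}{16}$.

\subsection{Theorem~\ref{thm:Q} implies Theorem~\ref{thm:bilinear}}
Enlarging $X$ by a bounded factor, we may assume that $X=L^6$ with $L$ a large integer. If $N\le X^{5/6}$ the trivial bound suffices, so we may also assume that $a\le N$. Put
\[
	S(m):=\sum_{\substack{n\sim N\\(n,m)=1}}\beta_n\,\e\Big(\frac{a\overline m}n\Big).
\]
By the Cauchy--Schwarz inequality it is enough to prove that
\begin{equation}
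	\sum_{m\sim M}|S(m)|^2\ll L^{11+\eps}\nn\beta^2.
	\label{eq:goal}
\end{equation}

For $m\ge1$ and $u\in\Z$ define the amplified sequence
\[
	h_m(u):=\ind_{(u,m)=1}\sum_{\substack{p\in\Pcal,\ n\sim N\\ pn=u,\ m/n\le2M/N}}\beta_n\,\e\Big(\frac{a\overline m}n\Big).
\]
It vanishes unless $m\le4M$ and $0<u\le4LN$. We truncate the ratio $m/n$, and not $m$ itself, so that the conditions arising below depend only on $n_2/n_1$. For $m\sim M$ the truncation has no effect, and
\[
	\sum_uh_m(u)=S(m)\cdot\#\{p\sim L:p\nmid am\}.
\]
The last factor is $\gg L/\log L$, since $am$ has $O(1)$ prime factors exceeding $L$.

We apply van der Corput's method with step $m$. Let
\[
	V(m):=\frac1L\sum_u\Big|\sum_{0\le i<L}h_m(u+im)\Big|^2=\sum_{|d|<L}\Big(1-\frac{|d|}L\Big)\sum_uh_m(u)\overline{h_m(u+dm)} .
\]
In the identity $L\sum_uh_m(u)=\sum_u\sum_{0\le i<L}h_m(u+im)$ only $O(L^7)$ values of $u$ occur. So $|\sum_uh_m(u)|^2\ll L^6V(m)$ by the Cauchy--Schwarz inequality. As $V(m)\ge0$ for all $m$, it follows that
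\begin{equation}
	\sum_{m\sim M}|S(m)|^2\ll L^{4+\eps}\sum_{m\ge1}V(m).
	\label{eq:amplified}
\end{equation}

The sum defining $h_m(u)$ has $O(1)$ terms. Hence the terms with $d=0$ contribute $O(ML\nn\beta^2)$ to $\sum_mV(m)$. The terms with $d<0$ are the conjugates of those with $d>0$. For $d>0$ we write $u=p_1n_1$ and $u+dm=p_2n_2$, so that $m$ is given by \eqref{eq:def_E}. Here $p_1\ne p_2$, because $p_1\nmid dm$. The conditions on the size of $m$ are
\[
	0<\frac{p_2n_2-p_1n_1}d\le\frac{2M}N\min(n_1,n_2).
\]
After division by $n_1$, they say that $-n_2/n_1$ lies in an interval $I_j$ determined by $j=(p_1,p_2,d)$. The terms with $d>0$ therefore add up to
\[
	\sumtwo_{n_1,n_2\sim N}\beta_{n_1}\overline{\beta_{n_2}}\sum_{j\in\Jcal}\Big(1-\frac dL\Big)\ind_{I_j}\Big(-\frac{n_2}{n_1}\Big)E_j(n_1,n_2).
\]
This has modulus at most $\nn\beta^2\Qcal^{1/2}$, with $\lambda_j=1-d/L$. Theorem~\ref{thm:Q} now gives $\sum_mV(m)\ll L^{7+\eps}\nn\beta^2$, and \eqref{eq:goal} follows from \eqref{eq:amplified}.

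\section{The correlation sum}
\label{sec:correlation}
It remains to prove Theorem~\ref{thm:Q}, whose hypotheses we assume from now on.

\subsection{Passing to the upper half-plane}
To $j=(p_1,p_2,d)\in\Jcal$ we attach
\[
	\Lambda_j:=\Big\{v\in\R^2:\ p_1v_1\in\Z,\ \frac{p_2v_2-p_1v_1}d\in\Z\Big\},
	\qquad b_j:=a(p_1-p_2),\qquad\phi_j:=\phi_{\Lambda_j,b_j}.
\]
The two linear forms in this definition are positively oriented coordinates on the lattice $\Lambda_j$, which has covolume $d/(p_1p_2)<1/L$.

\begin{lemma}
\label{lem:phase}
For $v=(n_1,n_2)$ with $n_1,n_2\sim N$, and for $z\in\Dcal$, we have
\[
	E_j(v)=\phi_j(v,z)+O(L^4/N).
\]
\end{lemma}

\begin{proof}
The coordinates of $v$ are $(p_1n_1,m)$, with $m$ as in \eqref{eq:def_E}. So $E_j(v)$ and $\phi_j(v,z)$ both vanish unless $v$ is a primitive vector of $\Lambda_j$. If it is, complete it to a basis $w,v$ with $\det(w,v)>0$, and let $(p_1w_1,m^*)$ be the coordinates of $w$. Then $p_1w_1$ and $p_2w_2=p_1w_1+dm^*$ are integers, and
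\[
	p_2w_2\,m-m^*p_2n_2=p_1w_1\,m-m^*p_1n_1=1.
\]
Thus $p_iw_i$ is an inverse of $m$ modulo $n_i$, and
\[
	E_j(v)=\e\Big(ap_1\frac{w_1}{n_1}-ap_2\frac{w_2}{n_2}\Big).
\]
Since $\det(w,v)<1/L$, $|z|\ll1$ and $|v(z)|\ge n_1y\ge NL^{-4}$, the identities \eqref{eq:identities} show that both $w_1/n_1$ and $w_2/n_2$ equal $\Re(w(z)/v(z))+O(L^3/N^2)$. The lemma follows, as $ap_i\le2NL$.
\end{proof}

For $v$ as in the lemma, let $\xi_v:=-n_2/n_1\in(-2,0)$ and
\[
	R_v:=\{z\in\Dcal:|x-\xi_v|\le L^{-4}\},\qquad\text{so that}\quad\mu(R_v)=1.
\]
Consider the norm $(\sum_v\int_{R_v}|F(v,z)|^2\,d\mu)^{1/2}$, where $v$ runs over these $O(N^2)$ vectors. Then $\Qcal^{1/2}$ is the norm of $\sum_j\lambda_j\ind_{I_j}(\xi_v)E_j(v)$.

Fix $j$. By Lemma~\ref{lem:phase}, the difference
\[
	\ind_{I_j}(\xi_v)E_j(v)-\ind_{I_j}(x)\phi_j(v,z)\qquad(z\in R_v)
\]
is $O(L^4/N)$ unless $\xi_v$ lies within $L^{-4}$ of an endpoint of $I_j$. That happens for $O(N(NL^{-4}+1))=O(L^8)$ vectors $v$, and for these the difference is $O(1)$. So its norm is $O(L^4)$. Summing over $j$ by the triangle inequality, we get
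\[
	\Qcal\ll L^{14}+\sum_v\int_{R_v}\Big|\sum_{j\in\Jcal}\lambda_j\ind_{I_j}(x)\phi_j(v,z)\Big|^2d\mu .
\]

If $z\in R_v$, then $\|v\|_z^2=n_1^2|z-\xi_v|^2/y\le20L^8=:Y$. By positivity we may extend the sum and the integral to all $v\in\Z^2$ and $z\in\Dcal$ with $\|v\|_z^2\le Y$. The factors $\ind_{I_j}(x)$ do not depend on $v$, so expanding the square gives
\begin{equation}
	\Qcal\ll L^{14}+\sumtwo_{j,j'\in\Jcal}\int_\Dcal|P_{j,j'}|\,d\mu,
	\qquad
	P_{j,j'}(z):=\sum_{\substack{v\in\Z^2\\ \|v\|_z^2\le Y}}\phi_j(v,z)\overline{\phi_{j'}(v,z)}.
	\label{eq:expanded}
\end{equation}
Only vectors in $H_j\cap H_{j'}$ contribute to $P_{j,j'}$, where
\[
	H_j:=\Z^2\cap\Lambda_j=\{v\in\Z^2:\ p_1v_1\equiv p_2v_2\bmod d\}.
\]
Since $d<L$ we have $(d,p_1p_2)=1$, and $H_j$ has index $d$ in $\Z^2$.

\subsection{The diagonal terms}
If $z\in\Dcal$ and $\|v\|_z^2\le Y$, then $|v_1|\ll L^6$ and $|v_1x+v_2|\ll L^2$. For $v\in H_j$ the class of $v_2$ modulo $d$ is determined by $v_1$. Hence $P_{j,j}(z)\ll L^8/d$, and
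\begin{equation}
	\sum_{j\in\Jcal}\int_\Dcal|P_{j,j}|\,d\mu\ll L^2\sum_{d<L}\frac{L^{12}}d\ll L^{14+\eps}.
	\label{eq:diagonal}
\end{equation}

\subsection{The remaining terms}
Fix distinct $j=(p_1,p_2,d)$ and $j'=(p_1',p_2',d')$ in $\Jcal$. The function $P_{j,j'}$ is the series of Lemma~\ref{lem:meansquare} with
\[
	\Lambda=\Lambda_j,\qquad\Lambda'=\Lambda_{j'},\qquad\Lambda_0=H_j\cap H_{j'},\qquad b=b_j,\qquad b'=b_{j'}.
\]
Let $\delta:=[\Z^2:H_j+H_{j'}]$, which divides both $d$ and $d'$. The parameters of the lemma are
\begin{equation}
	k=\frac{dd'}\delta,\qquad f=\frac{p_1p_2d'}\delta,\qquad f'=\frac{p_1'p_2'd}\delta,\qquad
	\delta\Delta=b\,p_1'p_2'd-b'p_1p_2d'.
	\label{eq:parameters}
\end{equation}
In particular $k\le L^2\le Y$. If $\Delta$ were zero, then
\[
	\frac{d(p_1-p_2)}{p_1p_2}=\frac{d'(p_1'-p_2')}{p_1'p_2'} .
\]
Both fractions are reduced, so $\{p_1,p_2\}=\{p_1',p_2'\}$. As $d,d'>0$, the numerators would then give $j=j'$. Hence $\Delta\ne0$.

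\emph{The group.} Let
\[
	\Gamma:=\{\gamma\in\SL_2(\Z):\ p_1p_1'\mid\gamma_{12},\ \ p_2p_2'\mid\gamma_{21},\ \ H_j\gamma=H_j,\ \ H_{j'}\gamma=H_{j'}\}.
\]
This group satisfies the hypothesis of Lemma~\ref{lem:rectangle}. It preserves $p_1^{-1}\Z\times p_2^{-1}\Z$, and therefore also
\[
	\Lambda_j=\{v\in p_1^{-1}\Z\times p_2^{-1}\Z:\ p_1p_2v\in H_j\}.
\]
In the same way it preserves $\Lambda_{j'}$, and it clearly preserves $\Lambda_0$.

The two divisibility conditions define the stabilizers of $\Z\times p_1p_1'\Z$ and $p_2p_2'\Z\times\Z$, each of which has index $O(L^2)$ in $\SL_2(\Z)$. The orbit of the pair $(H_j,H_{j'})$ under $\SL_2(\Z)$ has at most $\sigma(\delta)\sigma(d/\delta)\sigma(d'/\delta)\ll k^{1+\eps}$ elements, as one sees by choosing first the sum of the two lattices and then each of them inside it. Consequently
\begin{equation}
	\mu(\Gamma\backslash\HH)\ll L^{4+\eps}k.
	\label{eq:volume}
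\end{equation}

\emph{The size of $q$.} Put
\[
	r:=(p_1p_2d)_{[b'p_1'p_2'd']},\qquad r':=(p_1'p_2'd')_{[b\,p_1p_2d]}.
\]
Both numbers are coprime to $\delta$, so $rr'$ divides $(p_1p_2d/\delta)(p_1'p_2'd'/\delta)=ff'$. A prime $\ell\mid r$ divides exactly one of the two terms of $\delta\Delta$ in \eqref{eq:parameters}. Indeed, if $\ell\mid d$, then $\ell\nmid b'p_1p_2d'$. If $\ell\in\{p_1,p_2\}$, then $\ell\nmid b\,p_1'p_2'd$, where we use that $\ell\nmid a$. Thus $r$ is coprime to $\Delta$, and by symmetry so is $r'$. We have shown that
\begin{equation}
	rr'\le q\le ff'\ll L^4k\le L^6.
	\label{eq:q}
\end{equation}

By Lemma~\ref{lem:meansquare}, \eqref{eq:volume} and \eqref{eq:q},
\[
	\int_{\Gamma\backslash\HH}|P_{j,j'}|^2\,d\mu\ll L^{12+\eps}\Big(1+\frac{L^4}{(krr')^{1/2}}\Big)\ll\frac{L^{18+\eps}}{rr'}.
\]
In the last step we used $1\ll L^6/(rr')$ and $k^{-1/2}\ll L^2(rr')^{-1/2}$. Lemma~\ref{lem:rectangle} now gives
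\begin{equation}
	\int_\Dcal|P_{j,j'}|\,d\mu\ll\frac{L^{11+\eps}}{(rr')^{1/2}}\le L^{11+\eps}\Big(\frac1r+\frac1{r'}\Big).
	\label{eq:offdiagonal}
\end{equation}

\subsection{Completion of the proof of Theorem~\ref{thm:Q}}
The integer $p_1p_2d\le4L^3$ determines $j$ up to the order of $p_1$ and $p_2$. For fixed $j'$, Lemma~\ref{lem:coprime} with $h=b'p_1'p_2'd'\ll L^{10}$ therefore gives $\sum_j1/r\ll L^\eps$. Similarly $\sum_{j'}1/r'\ll L^\eps$ for fixed $j$. Since $|\Jcal|\le L^3$, the sum of \eqref{eq:offdiagonal} over all $j\ne j'$ is $O(L^{14+\eps})$. Together with \eqref{eq:expanded} and \eqref{eq:diagonal}, this proves Theorem~\ref{thm:Q}, and hence Theorems~\ref{thm:bilinear} and~\ref{thm:main}. \qed

\section{Conclusion}
\label{sec:conclusion}

\subsection{The exponent}
With $X=L^6$, the diagonal and off-diagonal terms of \eqref{eq:expanded} receive the same bound. For a typical pair $j,j'$, the parameters $C$ and $q$ of Lemma~\ref{lem:meansquare} are both of size about $L^6$. Weil's bound is therefore just strong enough to give square-root cancellation in the mean square of $P_{j,j'}$. This is why no information on exceptional eigenvalues is needed.

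\subsection{The numerators}
The bound \eqref{eq:trilinear} holds for all $A\ll X^{5/6}$, so the conclusion of Theorem~\ref{thm:main} persists for $A\le X^{1/6}$. We have made no use of the average over $a$. In particular, we do not recover the bound $\nn\alpha\nn\beta\nn\nu X^{11/12+\eps}A^{1/6}$ proved for $A\ll X^{1/14}$ in \cite[Theorem~1.2]{P2}, nor the full range $|a|\ll X^{4/3}$ of \cite[Theorem~1.1]{P2}.

\end{document}
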